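\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\tE}{\mathsf E}
\newcommand{\tC}{\mathsf C}
\newcommand{\tR}{\mathsf R}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title{Sharp nilpotency criteria for algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 14A10, 37B10, 12H10, 68Q80}
\keywords{Algebraic cellular automaton, algebraic sofic subshift, limit set, nilpotency, transcendence degree, aperiodic tiling}

\begin{abstract}
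Let $G$ be a group and let $K$ be an algebraically closed field. We prove that a singleton limit set implies nilpotency, for all endomorphisms of algebraic sofic subshifts over $G$ and $K$, if and only if $K$ has infinite transcendence degree or $G$ is locally finite. In particular, this implication fails for full shifts over $\Z$ when $K=\overline{\Q}$ or $\overline{\F}_p$. It holds over every $K$ for full shifts with irreducible alphabet over abelian groups. We also remove the finiteness assumptions from the periodicity criterion of Ceccherini-Silberstein, Coornaert, and Phung, and we answer their question on pointwise nilpotency without mixing.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine when the nilpotency of an algebraic cellular automaton can be read off from its limit set.

Over a finite alphabet, a cellular automaton is nilpotent exactly when its limit set is a single configuration, and over $\Z$ it is enough that the limit set be finite \cite{CPY,GR}. The proofs rest on compactness. For alphabets that are algebraic varieties, a setting which goes back to Gromov \cite{Gromov}, Ceccherini-Silberstein, Coornaert, and Phung \cite{CCP} recovered these results under additional hypotheses. A linear counterpart appears in \cite{CCPlin}.

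We first fix the terminology. Throughout, $K$ is an algebraically closed field, and a \emph{variety} is a reduced $K$-scheme of finite type. Let $V$ be a variety, let $A=V(K)$, and let $G$ be a group. We give $A^G$ the prodiscrete topology and the shift action $(gx)(h)=x(g^{-1}h)$. A configuration is \emph{periodic} if its orbit is finite, and $\Fix(N)$ denotes the set of configurations fixed by a subgroup $N$.

Let $U$ be another variety and let $B=U(K)$. An \emph{algebraic cellular automaton} $\pi\colon B^G\to A^G$ is a map of the form $\pi(x)(g)=\mu((g^{-1}x)|_M)$, where the \emph{memory set} $M\subset G$ is finite and $\mu\colon U^M\to V$ is a morphism. The same name is used for restrictions of such maps to subshifts. A finite set $D\subset G$ and a closed subvariety $W\subset U^D$ define the \emph{algebraic subshift of finite type}
\[
\Sigma'=\{x\in B^G: (g^{-1}x)|_D\in W(K)\text{ for all }g\in G\},
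\]
and the images $\Sigma=\pi(\Sigma')$ are the \emph{algebraic sofic subshifts}. Such a subshift is \emph{topologically mixing} if any two nonempty open subsets $O,O'$ satisfy $O\cap gO'\neq\varnothing$ for all but finitely many $g$.

Let $\tau\colon\Sigma\to\Sigma$ be an algebraic cellular automaton. Its \emph{limit set} is $\Omega(\tau)=\bigcap_{n}\tau^n(\Sigma)$. It is \emph{nilpotent} if some iterate is constant, and \emph{pointwise nilpotent} if there is a fixed point which every orbit reaches in finite time. We consider the following hypotheses, the last three of which are those of \cite{CCP}:
\begin{enumerate}
\item[(H0)] $K$ has infinite transcendence degree over its prime field;
\item[(H1)] $K$ is uncountable;
\item[(H2)] $U$ and $V$ are complete;
\item[(H3)] $U,V,W$ are algebraic groups, with $W$ a subgroup of $U^D$, and the local maps of $\pi$ and $\tau$ are homomorphisms.
\end{enumerate}
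Note that (H1) implies (H0). By \cite[Theorem~1.4]{CCP}, each of (H1), (H2), (H3) ensures that $\tau$ is nilpotent when $\Omega(\tau)$ is a singleton. The counter-examples given there for the algebraic setting are defined over $\mathbb R$, and they leave open whether this criterion holds over every algebraically closed field. Our main result gives the exact range of validity.

\begin{theorem}\label{t:main}
Let $G$ be a group and let $K$ be an algebraically closed field. The following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item for every algebraic sofic subshift $\Sigma$ over $G$ and $K$, every algebraic cellular automaton $\Sigma\to\Sigma$ whose limit set is a singleton is nilpotent;
\item the same holds for the full shifts $\Sigma=V(K)^G$ with $V$ affine and connected;
\item $K$ has infinite transcendence degree over its prime field, or $G$ is locally finite.
\end{enumerate}
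\end{theorem}

The main work lies in (b)$\implies$(c). The alphabet we construct is a finite union of linear subspaces of an affine space. The next theorem shows that, over $\Z$, no irreducible alphabet would do. It also gives a nonlinear analogue of the bound on the index of a nilpotent matrix.

\begin{theorem}\label{t:irr}
Let $V$ be an irreducible variety of dimension $d\geq1$ over any algebraically closed field $K$. Let $G$ be a group whose finitely generated subgroups are virtually abelian. Then every algebraic cellular automaton $\tau\colon V(K)^G\to V(K)^G$ with finite limit set is nilpotent. If $G$ is torsion-free abelian, then $\tau^d$ is constant.
\end{theorem}

The exponent $d$ is optimal, as one sees by applying a nilpotent Jordan block in every cell of $(K^d)^G$.

Suppose now that $G$ is infinite and finitely generated, that $\Sigma$ is nonempty and mixing, and that (H1), (H2), or (H3) holds. By \cite[Theorem~1.5]{CCP}, $\tau$ is nilpotent if the configurations in $\Omega(\tau)$ are periodic and take, all together, finitely many values. We remove both the condition on the values and the finite generation of $G$.

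\begin{theorem}\label{t:per}
Let $\tau\colon\Sigma\to\Sigma$ be an algebraic cellular automaton on a nonempty algebraic sofic subshift $\Sigma\subset A^G$.
\begin{enumerate}[\rm (i)]
\item Suppose that $G$ is infinite, $\Sigma$ is topologically mixing, and {\rm(H0)}, {\rm(H2)}, or {\rm(H3)} holds. Then $\tau$ is nilpotent if and only if $\Omega(\tau)$ consists of periodic configurations.
\item Suppose that $G$ is finitely generated and {\rm(H0)} holds. Then $\Omega(\tau)$ consists of periodic configurations if and only if $\tau^n(\Sigma)\subset\Fix(N)$ for some $n$ and some finite index subgroup $N\subset G$.
\end{enumerate}
\end{theorem}

It is also shown in \cite[Theorem~1.5]{CCP} that pointwise nilpotency implies nilpotency on mixing algebraic sofic subshifts, and the authors ask whether mixing and soficity can be dropped. They cannot both be dropped: consider squaring on the constant configurations whose value is a complex root of unity of $2$-power order. For mixing alone, the answer is positive under (H1) and (H3), and negative under (H2).

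\begin{theorem}\label{t:pw}
\begin{enumerate}[\rm (i)]
\item A pointwise nilpotent algebraic cellular automaton on an algebraic sofic subshift is nilpotent if {\rm(H0)} or {\rm(H3)} holds, if $G$ is finite, or if $G$ is not finitely generated.
\item If $K$ has finite transcendence degree and $G$ is infinite and finitely generated, then some algebraic sofic subshift over $G$ and $K$ carries an algebraic cellular automaton which is pointwise nilpotent but not nilpotent.
\item For $K=\overline{\F}_p$ and $G=((\Z/2\Z)\wr\Z)\times\Z^2$, there is such an example satisfying {\rm(H2)}.
\end{enumerate}
\end{theorem}

The construction behind Theorem~\ref{t:main} is as follows. Each nonzero symbol produced by the automaton carries a parameter $x\in K^*$, copied from its past. A deterministic tiling forces a sufficiently long past to evaluate every polynomial of a certain family at $x$, and the symbol is erased if one of the values is zero. The polynomials are nonzero, so there are arbitrarily long lives. Their roots cover $K^*$, so no single symbol has arbitrarily long pasts.

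Several ingredients have antecedents. The tiling is a base $b$ variant of Robinson's hierarchy \cite{Robinson}, made deterministic by a diagonal signal and combined with a spreading state, as in \cite{Kari,KP}. The closest algebraic phenomenon we know of is the failure of the strong difference Nullstellensatz over $\overline\Q$, due to Pogudin, Scanlon, and Wibmer \cite[Theorem~3.2]{PSW}, from whom we take the idea of excluding all algebraic numbers by enumerating polynomials. Direction tracks were used by Yang \cite{Yang} to characterize locally finite groups through reversibility. The horoball argument in Theorem~\ref{t:per} adapts the treatment of pointwise periodic subshifts over finite alphabets \cite{Ballier,MS}. The case (H0) of Theorem~\ref{t:pw} adapts \cite[Proposition~1]{Salo}.

We do not know whether the first assertion of Theorem~\ref{t:irr} extends to all groups.

\section{Preliminaries}

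In this section, $\tau\colon\Sigma\to\Sigma$ is an algebraic cellular automaton on an algebraic sofic subshift $\Sigma=\pi(\Sigma')\subset A^G$. For $Y\subset A^G$ and $F\subset G$, we write $Y_F=\{y|_F:y\in Y\}$. If $G$ is finitely generated, $B_n$ denotes the ball of radius $n$ about $1_G$ for a fixed word length $|\cdot|$.

\subsection{Restriction and local structure}\label{s:res}
Let $H\subset G$ be a finitely generated subgroup containing $D$ and memory sets of $\pi$ and $\tau$. Then $(\Sigma,\tau)$ is a product, indexed by $G/H$, of copies of a system $(\Sigma_H,\tau_H)$ of the same algebraic kind over $H$. Hence $\Omega(\tau)=\Omega(\tau_H)^{G/H}$, and $\tau$ is nilpotent if and only if $\tau_H$ is \cite[Section~2.5]{CCP}. We call this reduction \emph{restriction}.

Under (H2) (resp.\ (H3)) and for $G$ finitely generated, we use the following results of \cite{CCP}. Each $\tau^n(\Sigma)$, $n\geq 0$, is closed in $A^G$ (Theorem~8.1). For finite $F$, the set $\tau^n(\Sigma)_F$ is a complete subvariety (resp.\ an algebraic subgroup) of $A^F$ (Theorem~7.1). If $\Sigma\ne\varnothing$, then $\Omega(\tau)\neq\varnothing$ (Theorem~1.3). We also use their Lemma~3.3: an inverse sequence of nonempty varieties whose transition morphisms all have closed image has a $K$-point in its limit.

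\subsection{Paths in constructible relations}
Ovchinnikov, Pogudin, and Scanlon \cite[Theorem~7.1]{OPS} proved that, over any algebraically closed field $K$, a finite system of polynomial difference equations has a solution in sequences indexed by $\N$ with values in $K$ if and only if it generates a proper difference ideal. We need the following reformulation. A \emph{path} of a relation $\mathcal R$ is a sequence whose consecutive pairs lie in $\mathcal R$.

\begin{lemma}\label{l:path}
Let $X$ be a variety and let $\mathcal R\subset X(K)^2$ be constructible. If $\mathcal R$ has arbitrarily long finite paths, then it has a path indexed by $\N$.
\end{lemma}

\begin{proof}
After cutting $X$ into finitely many locally closed affine pieces, we may regard $\mathcal R$ as a constructible subset of $K^m\times K^m$. It is then the projection of the zero set of finitely many polynomials $P(a,a',u)$. Every finite part of the system $P(a_t,a_{t+1},u_t)=0$, $t\in\N$, is solvable. So the difference ideal is proper, and the whole system is solvable.
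\end{proof}

\begin{corollary}\label{c:path}
Let $f\colon X\to X$ be a morphism and let $C\subset X(K)$ be constructible with $f(C)\subset C$.
\begin{enumerate}[\rm (i)]
\item If the set $\Phi$ of points having an infinite backward orbit in $C$ is finite, then $f^n(C)\subset\Phi$ for some $n$.
\item If $f|_C$ is pointwise nilpotent, then it is nilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $f(\Phi)\subset\Phi$. If (i) fails, the relation $\{(f(a),a)\}$ on $C\setminus\Phi$ has arbitrarily long paths. It therefore has an infinite path, whose first point belongs to $\Phi$, which is absurd. For (ii), argue in the same way with the relation $\{(a,f(a))\}$ on the complement of the fixed point in $C$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{l:sat}
Suppose that $G$ is countable and {\rm(H0)} holds. Let $\mathcal C$ be a countable family of constructible conditions on $y\in A^G$, each involving finitely many coordinates, and all defined over the same finitely generated subfield of $K$. Suppose that each finite subfamily is satisfied in $\tau^n(\Sigma)$ for every $n$. Then some $y\in\Omega(\tau)$ satisfies $\mathcal C$.
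\end{lemma}

\begin{proof}
Choose a finitely generated subfield $k\subset K$ over which $\mathcal C$, $U$, $V$, $W$, and the local maps are defined. Introduce unknown configurations $c_n\in B^G$, $n\in\N$, and add to $\mathcal C$ the conditions $c_n\in\Sigma'$ and $\tau^n\pi(c_n)=y$. In affine charts, this is a countable system of quantifier-free formulas over $k$. It is finitely satisfiable because the sets $\tau^n(\Sigma)$ decrease. By the compactness theorem of first-order logic, it has a solution in a countable extension of $k$. By (H0), that extension embeds in $K$ over $k$.
\end{proof}

In particular, $\Omega(\tau)\ne\varnothing$ whenever $\Sigma\ne\varnothing$ in this setting.

\begin{lemma}\label{l:defect}
Suppose that $G$ is finitely generated and {\rm(H0)}, {\rm(H2)}, or {\rm(H3)} holds. Let $x\in A^G$ take finitely many values and let $P\subset G$. Suppose that for every $n$ and every finite $F\subset P$, some $y\in\tau^n(\Sigma)$ satisfies $y|_F=x|_F$ and $y(1_G)\neq x(1_G)$. Then some $y\in\Omega(\tau)$ satisfies $y|_P=x|_P$ and $y(1_G)\neq x(1_G)$.
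\end{lemma}

\begin{proof}
Under (H0), this follows from Lemma~\ref{l:sat}. In the other cases, let $Z_n$ be the set of patterns in $\tau^n(\Sigma)_{B_n}$ that agree with $x$ on $P\cap B_n$. It is a complete variety or a coset of an algebraic subgroup. The sets $\{z(1_G):z\in Z_n\}$ are therefore closed in $A$. They decrease, so they stabilize, and they contain a common point $a\neq x(1_G)$. The sets $\{z\in Z_n:z(1_G)=a\}$ are again nonempty complete varieties or cosets, so the restriction maps between them have closed images. A point $y$ of their inverse limit lies in the closure of every $\tau^n(\Sigma)$, hence in $\Omega(\tau)$.
\end{proof}

\begin{corollary}\label{c:single}
Under {\rm(H0)}, {\rm(H2)}, or {\rm(H3)}, if $\Omega(\tau)=\{x\}$ then $\tau$ is nilpotent.
\end{corollary}

\begin{proof}
By restriction, we may assume that $G$ is finitely generated. The configuration $x$ is constant. Lemma~\ref{l:defect} with $P=\varnothing$ gives an $n$ such that $y(1_G)=x(1_G)$ for all $y\in\tau^n(\Sigma)$. By $G$-invariance, $\tau^n(\Sigma)=\{x\}$.
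\end{proof}

\subsection{Horoballs}

\begin{lemma}\label{l:horo}
Let $G$ be finitely generated and let $g_n\in G$ with $|g_n|\to\infty$. Along a subsequence, the sets $g_n^{-1}B_{|g_n|-1}$ converge pointwise to a set $P$. This set meets every nonempty subset of $G$ that is invariant under left multiplication by a finite index subgroup.
\end{lemma}

\begin{proof}
A convergent subsequence exists by a diagonal argument. Fix $k$. For large $n$, let $h_n$ be the point at distance $k+1$ from $1_G$ on a geodesic from $1_G$ to $g_n^{-1}$. Then $h_nB_k\subset g_n^{-1}B_{|g_n|-1}$. Some value $h$ of $h_n$ occurs infinitely often, so $hB_k\subset P$. If $N$ is a normal subgroup of finite index and $k$ is large, then $hB_k$ meets every coset of $N$.
\end{proof}

\section{A deterministic hierarchical tiling}\label{s:tile}

Fix an integer $b\geq3$. For $i\in\Z$, the \emph{level} $v(i)$ is the largest $k$ such that $b^k$ divides $i$, with $v(0)=\infty$. The $k$-th \emph{digit} of $i$ is $d_k(i)=\lfloor i/b^k\rfloor\bmod b$. For $a\in\Z/b^2\Z$, we write $\bar a$ and $a^+$ for its low and high digits. A site $(i,j)\in\Z^2$ lies in column $i$ and row $j$. The subscripts $W$ and $S$ refer to its neighbours $(i-1,j)$ and $(i,j-1)$.

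A \emph{tile} consists of $\alpha,\beta\in\Z/b\Z$, of $\rho,\gamma,h,u\in\Z/b^2\Z$, of $\delta,\delta'\in\Z/2\Z$, and of a \emph{type} in $\{\tE,\tC,\tR\}$, subject to the following conditions:
\begin{enumerate}[(T1)]
\item $\bar\rho\ne0$ and $\bar\gamma\neq0$;
\item type $\tE$ implies $(h,u)=(\gamma,\rho)$, type $\tC$ implies $\bar h=0$, and type $\tR$ implies $\bar u=0$;
\item type $\tC$ with $h\ne0$ implies $\bar u=\rho^+$, and type $\tR$ with $u\neq0$ implies $\bar h=\gamma^+$;
\item $\alpha\neq0$ implies $\bar u=\beta$, and $\beta\ne0$ implies $\bar h=\alpha$.
\end{enumerate}
Let $Q$ be the finite set of tiles. We define a partial map $\varphi\colon Q^2\to Q$, which computes a tile from its west and south neighbours. The new type is $\tE$ if $\bar h_W\neq b-1$ and $\bar u_S\ne b-1$. Otherwise it is $\tC$ if $\delta'_S=0$ and $\tR$ if $\delta'_S=1$. Writing $[\,\cdot\,]$ for the indicator of a statement about the new type, we put
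\begin{gather*}
\alpha=\alpha_W+1,\quad \beta=\beta_S+1,\quad \rho=\rho_W,\quad\gamma=\gamma_S,\\
h=h_W+[\,\neq\tR\,],\quad u=u_S+[\,\neq\tC\,],\quad \delta=\delta'_S+[\,\neq\tE\,],\quad\delta'=\delta_W.
\end{gather*}
The map $\varphi$ is defined when the result is a tile with $\alpha=\alpha_S$ and $\beta=\beta_W$. A \emph{tiling} is an element of $Q^{\Z^2}$ obeying $\varphi$ at every site.

The \emph{standard} values at $(i,j)$ are $\alpha=i$, $\beta=j$, and
\begin{equation}\label{e:std}
\rho=j/b^{v(j)},\qquad h=\lfloor i/b^{v(j)}\rfloor,\qquad
\gamma=i/b^{v(i)},\qquad u=\lfloor j/b^{v(i)}\rfloor .
\end{equation}
The standard type is $\tE$, $\tC$, or $\tR$ according as $v(i)=v(j)$, $v(i)>v(j)$, or $v(i)<v(j)$. Thus $\bar h=d_{v(j)}(i)$, and $\bar\rho$ is the lowest nonzero digit of $j$.

\begin{lemma}\label{l:std}
The standard values on the quadrant $i,j\geq1$ can be completed to tiles obeying $\varphi$ for all $i,j\geq2$. In particular, tilings exist.
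\end{lemma}

\begin{proof}
Conditions (T1)--(T4) follow from \eqref{e:std}. For (T3), note that a site of type $\tC$ has $h\neq0$ exactly when $v(i)=v(j)+1$. The counter $h$ increases at $(i,j)$ exactly when $v(i)\geq v(j)$, and symmetrically for $u$. At a site of type $\tE$, neither $\bar h_W$ nor $\bar u_S$ equals $b-1$. At any other site, one of them does.

Consider a diagonal $i-j=c$. If $c=0$, all its sites have type $\tE$. Otherwise let $k=v(c)$. The type is $\tC$ exactly when $b^{k+1}\mid i$, and $\tR$ exactly when $b^{k+1}\mid j$. These are two different residue classes, so the types $\tC$ and $\tR$ alternate along the diagonal. Put $\delta(i,j)=1$ if the first site $(i+s,j+s)$, $s\geq1$, whose type is not $\tE$ exists and has type $\tR$. Put $\delta(i,j)=0$ otherwise, and set $\delta'(i,j)=\delta(i-1,j)$. Since $\delta'_S=\delta(i-1,j-1)$, the rule $\varphi$ is obeyed. The last assertion follows by compactness.
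\end{proof}

\begin{proposition}\label{p:force}
Let $n\in\N$. Every tiling has a translate in which $\alpha,\beta$ are standard everywhere, the type and $\rho,h$ are standard on all rows of level $<n$, and the type and $\gamma,u$ are standard on all columns of level $<n$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Suppose that the conclusion holds for $n$. It is preserved by translations in $b^{n+1}\Z^2$.

Let $i$ be a column of level $n$. We claim that $\bar u(i,j)=d_n(j)$ for all $j$. For $n=0$, this is (T4). For $n\geq1$, the column has type $\tC$ on all rows of level $<n$, so $u$ is constant on each interval $kb^n\leq j<(k+1)b^n$. This interval contains a row $j$ of level $n-1$. There $h=i/b^{n-1}\neq0$, and (T3) gives $\bar u=\rho^+=d_n(j)$. This proves the claim.

Thus $u$ changes at each multiple $j$ of $b^n$, and the type of $(i,j)$ is not $\tC$. By (T1) and (T2), it is $\tE$ if $d_n(j)\neq0$ and $\tR$ if $d_n(j)=0$. So the types on column $i$ are standard, and
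\[
u(i,j)=\lfloor j/b^n\rfloor+b\,\varepsilon_i
\]
for some $\varepsilon_i$ defined modulo $b$. The site $(i,b^n)$ has type $\tE$, so $u(i,b^n)$ equals the value of $\rho$ on row $b^n$. Hence $\varepsilon_i$ does not depend on $i$, and a vertical translation by a multiple of $b^{n+1}$ makes it zero. The symmetric argument and a horizontal translation make the type and $h$ standard on all rows of level $n$. Finally, (T2) at the sites with $v(i)=v(j)=n$ shows that $\rho$ and $\gamma$ are standard on the rows and columns of level $n$.
\end{proof}

\section{A non-nilpotent automaton with a singleton limit set}

In this section, $K$ has finite transcendence degree over its prime field.

\subsection{A family of polynomials}

\begin{lemma}\label{l:poly}
There exist an integer $m$, a finite set $I$ of affine maps $y\mapsto\Theta y+c$ of $K[X^{\pm1}]^{m+1}$ with $\Theta$ invertible and diagonal, and an affine form $\ell$ with coefficients in $K[X]$, with the following properties. Every element of
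\[
\mathcal P=\{\ell(f_n\circ\dots\circ f_1(0)) : n\geq0,\ f_1,\dots,f_n\in I\}
\]
is a nonzero polynomial in $X$, and every $x\in K^*$ is a root of some element of $\mathcal P$.
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence basis of $K$ and put $t_0=X$. In positive characteristic, put $m=r$. In characteristic zero, put $m=r+1$ and $t_m=2$. Let $\Lambda$ be the prime ring of $K$, and let $\Lambda_i=\Lambda[t_i,t_{i+1}^{\pm1},\dots,t_m^{\pm1}]$.

Let $I$ consist of the maps that replace a single coordinate $y_i$ by $y_i\pm1$, by $t_iy_i$, or by $t_j^{\pm1}y_i$ with $j>i$. These maps preserve $\prod_i\Lambda_i$. Conjugating $y_i\mapsto y_i\pm1$ by multiplications, one can add to $y_i$ any signed Laurent monomial in $t_{i+1},\dots,t_m$. Horner's scheme in $t_i$ then shows that the orbit of $0$ is exactly $\prod_i\Lambda_i$. Put
\[
\ell(y)=1+t_0y_0+\dots+t_my_m .
\]

Consider the lexicographic monomial valuation $\nu$ with $\nu(t_0)\gg\dots\gg\nu(t_m)>0$, which is $2$-adic on $\Q$ in characteristic zero. Nonzero elements of $t_i\Lambda_i$ have positive valuation. Hence $0\notin\mathcal P$.

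Any $x\in K^*$ is a root of a nonzero polynomial in $\Lambda[X,t_1,\dots,t_r]$. Divide this polynomial by its lexicographically least monomial. Then divide it by the corresponding coefficient in positive characteristic, and by the largest power of $2$ dividing that coefficient in characteristic zero. The constant term is now $1$ or an odd integer, so it lies in $1+t_m\Lambda_m$. Every other term lies in $t_i\Lambda_i$, where $i$ is the index of its first nonzero exponent. The result belongs to $\mathcal P$ and vanishes at $x$.
\end{proof}

\subsection{Decorated tilings}
Choose an odd integer $b\geq5$ with $b>|I|$, and list the elements of $I$, with repetitions if necessary, as $f_e(y)=\Theta_ey+c_e$ for $1\leq e\leq b-1$. For each $e$, choose diagonal matrices $A_{e,0},\dots,A_{e,b-1}$ as follows: $A_{e,0}=A_{e,b-1}=\Id$, $A_{e,1}=\Theta_e$, and the other $b-3$ matrices are $\pm\Id$ with sum $-2\Id$. Then $\sum_\lambda A_{e,\lambda}=\Theta_e$. For $1\leq\lambda\leq b-1$, put
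\[
L_{e,\lambda}(y)=A_{e,\lambda}^{-1}A_{e,\lambda-1}\,y+[\lambda=b-1]\,c_e .
\]
If $Z$ is the translation by a vector $a$, then telescoping gives
\begin{equation}\label{e:tel}
Z\circ L_{e,b-1}\circ Z\circ\dots\circ Z\circ L_{e,1}\circ Z\,(y)
=y+\sum_{\lambda=0}^{b-1}A_{e,\lambda}\,a+c_e=y+f_e(a).
\end{equation}

A \emph{state} is a triple $(q,x,y)\in Q\times K^*\times K^{m+1}$. We call $x$ its \emph{parameter} and $y$ its \emph{register}. We extend $\varphi$ to a partial rule on states, in which all Laurent polynomials are evaluated at the new parameter $x$.
\begin{enumerate}[(R1)]
\item The new tile is $q=\varphi(q_W,q_S)$, which must be defined.
\item The new parameter is $x=x_S$ if $q$ has type $\tC$, and $x=x_W$ otherwise.
\item Let $e=\bar h$ and $\lambda=\bar\rho$ be read from $q$. The new register is $y=L_{e,\lambda}(y_S)$ if $e\neq0$, and $y=0$ if $e=0$.
\item If $e=0$ and $\lambda=2$, the rule is defined only when $\ell(y_S)\neq0$. We call this a \emph{test}.
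\end{enumerate}
A pattern of states on $F\subset\Z^2$ is \emph{admissible} if it obeys this rule at each site of $F$ whose west and south neighbours both lie in $F$.

\begin{lemma}\label{l:eval}
Suppose that the lowest zero digit of $i$ is $d_n(i)$, and let $b^n\mid j$. If $h$ and $\rho$ are standard, then the maps applied by {\rm(R3)} at the sites $(i,j+1),\dots,(i,j+b^n-1)$, viewed over $K[X^{\pm1}]$, compose to the translation by $f_{d_{n-1}(i)}\circ\dots\circ f_{d_0(i)}(0)$.
\end{lemma}

\begin{proof}
For $k\leq n$, let $Z_k$ be the composite over the rows lying strictly between two consecutive multiples of $b^k$. It does not depend on the chosen multiples, and $Z_0=\Id$. Between consecutive multiples of $b^{k+1}$, where $k<n$, there are $b-1$ rows of level $k$. On them, $e=d_k(i)\neq0$ and $\lambda$ runs through $1,\dots,b-1$. So $Z_{k+1}$ is the composite in \eqref{e:tel} with $Z=Z_k$, and we conclude by induction.
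\end{proof}

\begin{proposition}\label{p:dec}
\begin{enumerate}[\rm (i)]
\item Every finite subset of $\Z^2$ carries an admissible pattern with constant parameter.
\item For each $x\in K^*$, there is an integer $R=R(x)\geq 1$ such that no admissible pattern on $[-R,R]^2$ has parameter $x$ at the origin.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take the standard tiles on the quadrant. Put $y(i,0)=0$, and compute the registers over $K[X^{\pm1}]$ by (R3). Suppose that a test occurs at $(i,j)$, and let $d_n(i)$ be the lowest zero digit of $i$. Then $v(j)\geq n$, and the lowest nonzero digit of $j$ is $2$. Hence $j-b^n$ is positive and has level exactly $n$, so $y(i,j-b^n)=0$. By Lemma~\ref{l:eval}, the tested value lies in $\mathcal P$. Thus, on a finite part of the quadrant, all but finitely many specializations $X=x$ pass all the tests.

(ii) Choose nonzero digits $e_0,\dots,e_{n-1}$ such that $\ell(f_{e_{n-1}}\circ\dots\circ f_{e_0}(0))$ vanishes at $x$. Since $Q$ is finite, there is $R>b^{n+1}$ such that the tiles of any admissible pattern on $[-R,R]^2$ agree with some tiling on $[-b^{n+1},b^{n+1}]^2$.

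Suppose that such a pattern has parameter $x$ at the origin. By Proposition~\ref{p:force}, applied with $n+1$, the origin lies in a square on which, in suitable coordinates $0\leq i,j<b^{n+1}$, the type is standard except possibly at $(0,0)$, and $h,\rho$ are standard for $j\neq0$. Apart from this corner, the left side of the square has type $\tC$ and the bottom side has type $\tR$. By (R2), every site other than the corner copies its parameter from a neighbour in the square. So the parameter is constant on the square, and equal to $x$.

Let $i=\sum_{k<n}e_kb^k$. As $d_n(i)=0$, the register vanishes at $(i,b^n)$, and a test occurs at $(i,2b^n)$. By Lemma~\ref{l:eval}, this test fails, which is a contradiction.
\end{proof}

\subsection{The cellular automaton}

\begin{theorem}\label{t:ex}
Suppose that $K$ has finite transcendence degree and $G$ is not locally finite. There exist a finite union $V$ of linear subspaces of an affine space and a non-nilpotent algebraic cellular automaton $\tau$ on $V(K)^G$ with $\Omega(\tau)=\{0\}$. If $G$ is finitely generated, they can be chosen so that $\tau$ restricts to a pointwise nilpotent, non-nilpotent self-map of an algebraic sofic subshift.
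\end{theorem}

\begin{proof}
Let $\mathcal S\subset G$ be a finite symmetric set generating an infinite subgroup, and generating $G$ if $G$ is finitely generated. For $(s,q)\in\mathcal S\times Q$, let $V_{s,q}$ be a copy of $K\times K\times K^{m+1}$ with coordinates $(w,\xi,\eta)$. Let $V$ be the union of the $V_{s,q}$ inside their direct sum, and let $A=V(K)$. A point of $V_{s,q}$ is \emph{live} if $w\xi\neq0$. It then has \emph{arrow} $s$ and state $(q,\xi/w,\eta/w)$.

Fix $\mathbf s=(s_0,\dots,s_3)$ and $\mathbf q=(q_0,\dots,q_3)$ such that $q=\varphi(q_1,q_2)$ is defined. Given live points $z_k=(w_k,\xi_k,\eta_k)\in V_{s_k,q_k}$, apply (R2) and (R3) with $z_1$ as the west state and $z_2$ as the south state, and let $(x,y)$ be the result. Let $\theta$ be the tested value if $q$ calls for a test, and let $\theta=1$ otherwise. Put
\[
\Phi_{\mathbf s,\mathbf q}(z_0,\dots,z_3)=\Big(\prod_{k=0}^3w_k\xi_k\Big)^{N}\theta\cdot(1,x,y)\in V_{s_0,q}.
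\]
For $N$ large, all coordinates of all these maps are polynomials divisible by $\prod_kw_k\xi_k$. Extend $\Phi_{\mathbf s,\mathbf q}$ to $V^4$ by projecting the $k$-th argument linearly onto $V_{s_k,q_k}$, and define
\[
\tau(z)(g)=\sum_{\mathbf s,\mathbf q}\Phi_{\mathbf s,\mathbf q}\big(z(g),z(gs_0),z(gs_0s_1),z(gs_0s_1s_2)\big).
\]
A nonzero summand determines $(s_0,q_0),\dots,(s_3,q_3)$ successively, so at most one summand is nonzero. Hence $\tau$ is an algebraic cellular automaton on $A^G$, with $\tau(0)=0$.

The symbol $\tau(z)(g)$ is zero or live. It is live exactly when $g$ and the next three cells reached by following the arrows are live, and the rule on states is defined on the states of the first and second of these three cells. In that case, it has the same arrow as $z(g)$, and its state is given by the rule.

Suppose that $\tau^T(z)(g_0)$ is live. Since arrows do not change, the arrows of $z$ define a path $g_0,\dots,g_{3T}$, and $\tau^t(z)(g_p)$ is live for all $(p,t)$ in the cone
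\[
\Gamma_T=\{(p,t):0\leq t\leq T,\ 0\leq p\leq3(T-t)\}.
\]
For $t\geq 1$, the state at $(p,t)$ is computed from those at $(p+1,t-1)$ and $(p+2,t-1)$. In the coordinates $(i,j)$ defined by the unimodular substitution
\[
(p,t)=(-i-2j,\ T+i+j),
\]
these are the west and south neighbours. So the states on $\Gamma_T$ form an admissible pattern.

Let $x$ be the parameter of $\tau^T(z)(g_0)$ and let $R=R(x)$. We claim that $T<11R$. Otherwise, follow the copying in (R2) backwards for $9R$ steps. We reach a site with parameter $x$ at which $T-t=9R$ and $9R\leq p\leq18R$. On the square of radius $R$ about that site, in the coordinates $(i,j)$, we have $7R\leq T-t\leq11R$ and $6R\leq p\leq21R$. This square therefore lies in $\Gamma_T$, contradicting Proposition~\ref{p:dec}(ii). Thus
\begin{equation}\label{e:death}
\text{no live symbol with parameter $x$ occurs in $\tau^{11R(x)}(A^G)$.}
\end{equation}
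Every nonzero symbol occurring in $\tau(A^G)$ is live, so $\Omega(\tau)=\{0\}$.

Now fix $T$. Proposition~\ref{p:dec}(i) provides an admissible pattern on $\Gamma_T$ with constant parameter. Since $\mathcal S$ generates an infinite group, there are distinct elements $g_0,\dots,g_{3T+1}$ with $g_p^{-1}g_{p+1}\in\mathcal S$. For $0\le p\leq3T$, let $z(g_p)$ be live, with arrow $g_p^{-1}g_{p+1}$ and with the state of the site $(p,0)$. Let $z$ vanish elsewhere. By induction on $t$, the symbol $\tau^t(z)(g_p)$ is live and has the state of $(p,t)$, for every $(p,t)\in\Gamma_T$. So $\tau^T(z)\neq0$, and $\tau$ is not nilpotent.

Finally, suppose that $\mathcal S$ generates $G$. Regard $w$ and $\xi$ as regular functions on $V$ by summing over the components. Let
\[
\Sigma=\{z\in A^G:\text{there is $x\in K^*$ with }\xi(z(g))=x\,w(z(g))\text{ for all }g\in G\}.
\]
This is the projection of an algebraic subshift of finite type with alphabet $K^*\times A$, because the constancy of $x$ can be checked along $\mathcal S$. By (R2), we have $\tau(\Sigma)\subset\Sigma$, and \eqref{e:death} shows that $\tau|_\Sigma$ is pointwise nilpotent. It is not nilpotent, since $\Sigma$ contains the configurations of the previous paragraph.
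\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The implication (a)$\implies$(b) is trivial, and (b)$\implies$(c) follows from Theorem~\ref{t:ex}. Suppose that (c) holds and that $\Omega(\tau)=\{x\}$. If $K$ has infinite transcendence degree, apply Corollary~\ref{c:single}. If $G$ is locally finite, we may assume by restriction that $G$ is finite. Then $\Sigma$ is a constructible subset of the variety $V^G$, by Chevalley's theorem, and $\tau$ is the restriction of an endomorphism of $V^G$. Points with an infinite backward orbit in $\Sigma$ belong to $\Omega(\tau)$. So Corollary~\ref{c:path}(i) gives $\tau^n(\Sigma)=\{x\}$ for some $n$. \qed

\section{Proof of Theorem~\ref{t:irr}}

\begin{lemma}\label{l:dim}
Let $f$ be an endomorphism of an irreducible variety $X$. If only finitely many $K$-points have an infinite backward orbit, then $f^{\dim X}$ is constant.
\end{lemma}

\begin{proof}
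The closures $X_k$ of the sets $f^k(X)$ are irreducible and decreasing. By Corollary~\ref{c:path}(i), they are eventually finite, hence reduced to a point. As $X_{k+1}$ is the closure of $f(X_k)$, the dimension drops at each step until the sequence stabilizes.
\end{proof}

Suppose first that $G=\Z$. Composing $\tau$ with a shift does not change the sets $\tau^n(A^\Z)$, so we may assume that $\tau(x)(j)=\mu(x(j),\dots,x(j+m))$. Choose $N>dm$, and consider the endomorphism
\[
f(x_0,\dots,x_{N-1})=(x_1,\dots,x_{N-1},\mu(x_0,\dots,x_m))
\]
of the irreducible variety $V^N$. A point with an infinite backward orbit extends to a configuration $x\in A^\Z$ such that $\tau(x)(j)=x(j+N)$ for all $j$. This $x$ is the image under $\tau^n$ of one of its shifts, for every $n$, so it lies in $\Omega(\tau)$. Hence there are only finitely many such points, and $f^{dN}$ is constant by Lemma~\ref{l:dim}.

Now extend an arbitrary word $(x_0,\dots,x_{N-1})$ to the right by the recurrence $x_{j+N}=\tau(x)(j)$. The first coordinate of its image under $f^{dN}$ is $x_{dN}=\tau^d(x)(0)$. This value depends only on $x_0,\dots,x_{dm}$, and these symbols are arbitrary because $dm<N$. So $\tau^d$ is constant.

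Next let $G=\Z^k$ with $k\geq1$, and let $M$ be a memory set of $\tau^d$. Choose a surjective homomorphism $\psi\colon\Z^k\to\Z$ which is injective on $M$. The configurations $x\circ\psi$, $x\in A^\Z$, form a $\tau$-invariant copy of $A^\Z$. On this copy, $\tau$ is an algebraic cellular automaton with finite limit set, so $\tau^d$ is constant on it. Every pattern on $M$ extends to such a configuration, so $\tau^d$ is constant. The case $k=0$ is Lemma~\ref{l:dim}. By restriction, this settles all torsion-free abelian groups.

In general, restriction allows us to assume that $G$ contains some $\Z^k$ with finite index $r$. Using coset representatives, we view $\tau$ as an algebraic cellular automaton over $\Z^k$ with irreducible alphabet $V^r$. It is nilpotent by the previous case. \qed

\section{Proof of Theorem~\ref{t:per}}

In both parts, the periodicity of the configurations in $\Omega(\tau)$ is clearly necessary. We assume it from now on.

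\subsection{Proof of (i)}
Suppose first that $G$ is not finitely generated, and let $H$ be as in Section~\ref{s:res}. The set $\Omega(\tau_H)$ is nonempty. If it had two elements, there would be $y,y'\in\Omega(\tau)$ whose set of disagreement is a nonempty subset of $H$. As $y$ and $y'$ are periodic, this set would be invariant under a finite index subgroup. Then $H$ would have finite index and $G$ would be finitely generated. So $\Omega(\tau)$ is a singleton, and Corollary~\ref{c:single} applies.

Now let $G$ be finitely generated. Pick $x\in\Omega(\tau)$. We claim that there is an $n$ such that
\begin{equation}\label{e:iso}
y|_{B_n}=x'|_{B_n}\implies y|_{B_{n+1}}=x'|_{B_{n+1}}
\qquad\text{for all }y\in\tau^n(\Sigma),\ x'\in Gx.
\end{equation}
Otherwise, for each $n$ there are $y_n\in\tau^n(\Sigma)$ and $x_n\in Gx$ that agree on $B_n$ and differ at some $g_n$ with $|g_n|=n+1$. Pass to a subsequence along which $g_n^{-1}x_n$ is a fixed element $x'$ of the finite orbit $Gx$, and along which $g_n^{-1}B_n$ converges to a set $P$ as in Lemma~\ref{l:horo}. The configurations $g_n^{-1}y_n$ show that Lemma~\ref{l:defect} applies. It yields $y\in\Omega(\tau)$ with $y\neq x'$ and $y|_P=x'|_P$. Both configurations are periodic, so their set of disagreement meets $P$ by Lemma~\ref{l:horo}. This contradiction proves the claim.

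By \eqref{e:iso}, if $y\in\tau^n(\Sigma)$ agrees with $x$ on $gB_n$, then it agrees with $x$ on $gsB_n$ for every $s\in B_1$. Hence $x$ is isolated in $\tau^n(\Sigma)$. The set $O=\{z\in\Sigma:\tau^n(z)=x\}$ is therefore nonempty, open, and closed in $\Sigma$. It is invariant under the stabilizer of $x$, which is infinite. Mixing forces $O=\Sigma$, so $\tau$ is nilpotent. \qed

\subsection{Proof of (ii)}
We begin with an observation. Suppose that $y_n\in\tau^n(\Sigma)$ is given for infinitely many $n$. Along a subsequence, each statement $y_n(g)=y_n(h)$ has an eventually constant truth value. By Lemma~\ref{l:sat}, some $y\in\Omega(\tau)$ has these limiting truth values. We call $y$ a \emph{limit} of $(y_n)$.

Let $N_n$ be the intersection of all subgroups of index at most $n$. It is normal and has finite index. Suppose that for each $n$ there is $y_n\in\tau^n(\Sigma)\setminus\Fix(N_n)$. A limit $y$ of $(y_n)$ is periodic, hence fixed by some $N=N_k$. Choose a finite generating set $F$ of $N$, and for $z\in A^G$ put
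\[
\Delta(z)=\{g\in G:z(gf)\neq z(g)\text{ for some }f\in F\}.
\]
Then $\Delta(gz)=g\Delta(z)$. Since $N$ is normal, $\Delta(z)$ is empty exactly when $z\in\Fix(N)$. For $n\geq k$, let $g_n$ be a shortest element of $\Delta(y_n)$. As $\Delta(y)=\varnothing$, we have $|g_n|\to\infty$ along our subsequence.

Pass to a further subsequence, and let $P$ be given by Lemma~\ref{l:horo}. A limit $y'$ of $(g_n^{-1}y_n)$ satisfies $1_G\in\Delta(y')$ and $\Delta(y')\cap P=\varnothing$. But $y'$ is periodic, so $\Delta(y')$ is invariant under a finite index subgroup. This contradicts Lemma~\ref{l:horo}. \qed

\section{Proof of Theorem~\ref{t:pw}}

Part (ii) is contained in Theorem~\ref{t:ex}, and part (iii) is proved in Section~\ref{s:complete}. We prove (i). Let $\tau$ be pointwise nilpotent. Its unique fixed point is a constant configuration, which we denote, together with its value, by $0$. If $G$ is finite, Corollary~\ref{c:path}(ii) applies. In the other cases, we suppose that $\tau$ is not nilpotent and produce an orbit which never reaches $0$.

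If $G$ is not finitely generated, then $G/H$ is infinite. For each $t$, choose $z_t\in\Sigma_H$ with $\tau_H^t(z_t)\neq0$. A configuration carrying the $z_t$ on distinct cosets never reaches $0$. From now on, $G$ is finitely generated. Let $M$ be a symmetric memory set of $\tau$.

Assume (H0). For each $n$, there are $z\in\Sigma$ and $g_n\in G$ with $\tau^n(z)(g_n)\neq0$. Going backwards in time, we find $g_t\in g_{t+1}M$ with $\tau^t(z)(g_t)\neq0$ for $0\leq t<n$. Thus $y=g_0^{-1}z$ satisfies the conditions
\[
\tau^t(y)|_{M^t}\neq0
\]
for all $t\leq n$. By Lemma~\ref{l:sat}, applied to the identity map of $\Sigma$, some $y\in\Sigma$ satisfies them for all $t$.

Assume (H3). Then $0$ is the identity element of the group $\Sigma$. This group is closed in $A^G$, hence completely metrizable, and it is the union of the closed subgroups $\ker\tau^n$. By Baire's theorem, some $\ker\tau^n$ is open. So there are a finite set $F\subset G$ and a homomorphism $\kappa\colon\Sigma_F\to\Sigma$ such that $\tau^n(y)=\kappa(y|_F)$ for all $y\in\Sigma$.

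For each $g$, the set $\{y|_F:y\in\Sigma,\ \tau^n(y)(g)=0\}$ is the image of an algebraic subgroup of $\Sigma_{F\cup gM^n}$, so it is Zariski closed. The intersection of these sets is $\ker\kappa$, which is therefore closed. It follows that
\[
\mathcal R=\{(y|_F,\tau(y)|_F):y\in\Sigma\}\cap(\Sigma_F\setminus\ker\kappa)^2
\]
is constructible. It has arbitrarily long paths because $\tau$ is not nilpotent. Let $(a_t)_{t\in\N}$ be a path given by Lemma~\ref{l:path}. Then $\kappa(a_{t+1})=\tau(\kappa(a_t))$ and $\kappa(a_t)\neq0$ for all $t$. So the orbit of $\kappa(a_0)$ never reaches $0$. \qed

\section{A counter-example with complete alphabets}\label{s:complete}

We prove Theorem~\ref{t:pw}(iii). Let $K=\overline\F_p$, let $V$ be an elliptic curve defined over $\F_p$, and let $\Fr$ be its Frobenius endomorphism, which is bijective on $A=V(K)$. The idea is to multiply a point successively by the isogenies $1-\Fr^k$, while keeping all the values of each configuration in one finite field.

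\subsection{Levels of columns}
We use the tilings of Section~\ref{s:tile} with $b=3$. Say that a column of a tiling has \emph{level} $k$ if it has level $k<n$ in a translate given by Proposition~\ref{p:force} for some $n$. This is well defined, since the sites not of type $\tC$ on such a column are spaced exactly $b^k$ apart. The columns without a level are congruent modulo every $b^n$, so there is at most one of them. Each level $k$ occurs on an arithmetic progression of columns.

Add to each tile a sign $\sigma$, with $\sigma=-\sigma_S$ at sites of type $\tC$ and $\sigma=1$ elsewhere. Such signs can be put on every tiling. Given $z,z^*\in A$, a \emph{wire from $z$ to $z^*$} on a column assigns to each site a point $\omega\in A$, subject to the following rules:
\begin{itemize}
\item at a site not of type $\tC$, we have $\omega=z$ and $\Fr(\omega_S)=z^*$;
\item at a site of type $\tC$, we have $\omega=\Fr^\sigma(\omega_S)$ if $\bar\rho=b-1$, and $\omega=\omega_S$ otherwise.
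\end{itemize}
These conditions are closed and additive in $(z,z^*,\omega)$. On a column of level $k$, a wire exists if and only if
\begin{equation}\label{e:wire}
z^*=\Fr^{k+1}(z).
\end{equation}
Indeed, measure the height $j$ from a site not of type $\tC$. For $0<j<b^k$, we have $\sigma=(-1)^j$. The relevant rows are $j=b^l(b-1+br)$ with $l<k$ and $0\leq r<b^{k-l-1}$. For each $l$, their signs $(-1)^r$ add up to $1$, so the exponents add up to $k$.

\subsection{The subshift}
Let $L=\bigoplus_\Z\Z/2\Z$, with basis $(e_n)$. Write the elements of $G=(L\rtimes\Z)\times\Z^2$ as $(\lambda,n,i,j)$. Right multiplication by the standard generators $a,t_n,t_i,t_j$ adds $e_n$ to $\lambda$, or adds $1$ to $n$, $i$, $j$, respectively. Let $\Sigma'$ consist of the configurations with the following layers.
\begin{enumerate}
\item A signed tile. This layer is invariant under $a$ and $t_n$, and forms a signed tiling in the coordinates $(i,j)$.
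\item Two marks $o,o'\in\{-,0,+\}$. The mark $o$ is invariant under $a,t_n,t_j$, and $o'$ is invariant under $a,t_nt_i,t_j$. In the direction $t_i$, consecutive values of each mark are $--$, $-0$, $0+$, or $++$.
\item A sign $\epsilon$, invariant under $t_n$ and $t_j$. It changes under $a$ exactly where $o'=0$.
\item A point $z\in A$, invariant under $t_n,t_i,t_j$, and a point $\omega\in A$. Where $o'=0$ and $o=-$, we require $z(ga)=-z(g)$. Where $o'=0$, $o\neq-$, and $\epsilon=1$, we require that $\omega$ obey the rules of a wire from $z(g)$ to $z(ga)$.
\end{enumerate}
This is an algebraic subshift of finite type whose alphabet is a finite disjoint union of copies of $V^2$, hence complete. Let $\pi$ output $z$ where $o=o'=0$, and output $0$ elsewhere. Put $\Sigma=\pi(\Sigma')$ and $t=t_nt_i$, and define
\[
\tau(x)(g)=x(gt^{-1})-x(gt^{-1}a).
\]

If one of the marks never vanishes, then the output is $0$. Otherwise, after a translation in $\Z^2$, the mark $o'$ vanishes exactly where $i=n$, and $o$ vanishes exactly where $i=i_0$, for some $i_0$. Then $z$ depends only on $\lambda$, and $\epsilon=\epsilon_i(-1)^{\lambda(i)}$ for some signs $\epsilon_i$. The output $x$ equals $z(\lambda)$ where $n=i=i_0$, and vanishes elsewhere. Let $l_k$ be the level of column $k$, when it exists. By \eqref{e:wire},
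\begin{equation}\label{e:flip}
z(\lambda+e_k)=
\begin{cases}
-z(\lambda)&\text{if }k<i_0,\\
\Fr^{\pm(l_k+1)}z(\lambda)&\text{if $k\geq i_0$ and $l_k$ exists,}
\end{cases}
\end{equation}
where the sign of the exponent is $\epsilon_k(-1)^{\lambda(k)}$.

Write $D_kz(\lambda)=z(\lambda)-z(\lambda+e_k)$, and define $D_k\omega$ in the same way. Replace $(i_0,z,\omega)$ by $(i_0+1,D_{i_0}z,D_{i_0}\omega)$ and keep the other layers. The result is again in $\Sigma'$. Indeed, $D_{i_0}z$ changes sign when $e_{i_0}$ is added to $\lambda$. On each column $k\neq i_0$, the conditions are additive, and $\epsilon$ does not depend on $\lambda(i_0)$. The new output is $\tau(x)$. Hence $\tau(\Sigma)\subset\Sigma$, and (H2) holds. Moreover, $\tau^s(x)$ is the output associated with
\begin{equation}\label{e:iter}
D_{i_0+s-1}\cdots D_{i_0}z .
\end{equation}

\subsection{Pointwise nilpotency without nilpotency}
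At most one column has no level. So by \eqref{e:flip}, all values of $z$ are obtained from at most two points by applying signs and powers of $\Fr$. They therefore lie in $V(\F_{p^d})$ for some $d$. Choose $k\geq i_0$ such that $d$ divides $l_k+1$. Then $D_kz=0$. The operators in \eqref{e:iter} commute, so $\tau^s(x)=0$ for $s>k-i_0$. Thus $\tau$ is pointwise nilpotent.

On the other hand, fix a signed tiling, and choose $i_0$ such that every column $k\geq i_0$ has a level. Take all $\epsilon_k=1$. For $v\in A$, put
\[
z(\lambda)=\prod_{k<i_0}(-1)^{\lambda(k)}\prod_{k\geq i_0}\Fr^{(l_k+1)\lambda(k)}(v),
\qquad\text{where }\lambda(k)\in\{0,1\}.
\]
By \eqref{e:wire}, these data extend to an element of $\Sigma'$. The value of \eqref{e:iter} at $\lambda=0$ is
\[
\prod_{k=i_0}^{i_0+s-1}(1-\Fr^{l_k+1})(v).
\]
This product is a nonzero isogeny, so its kernel is finite. For each $s$, a suitable $v$ therefore gives $\tau^s(x)\neq0$, and $\tau$ is not nilpotent. \qed

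\end{document}
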